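\documentclass[12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\makeatletter
\def\ps@pprintTitle{%
 \let\@oddhead\@empty
 \let\@evenhead\@empty
 \def\@oddfoot{\centerline{\thepage}}%
 \let\@evenfoot\@oddfoot}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]

\begin{document}
\begin{frontmatter}

\title{From a Tur\'an-type Welch bound to angles between lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a Welch-type inequality for $N$ unit vectors in $\mathbb{R}^d$ or
$\mathbb{C}^d$. In contrast to the classical bound, it is attained by an evenly
repeated orthonormal basis whether or not $d$ divides $N$.\\
~\\
We use it to prove the discrete conjecture of Lim and McCann on powers of
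angles between lines, for all $d$, all $N$ and all exponents
$\alpha\geq\frac32$. The angles $\theta_{ij}\in[0,\frac{\pi}{2}]$ between $N$
lines in $\mathbb{R}^d$ or $\mathbb{C}^d$ satisfy
$$
\sum_{i<j}\Big(\frac{2\theta_{ij}}{\pi}\Big)^{\alpha}\leq T_d(N),
$$
where $T_d(N)$ is the number of edges of the $d$-partite Tur\'an graph.
Equality holds exactly when the lines are spread as evenly as possible over
$d$ orthogonal axes. The case $\alpha=1$, which is a conjecture of
Fejes T\'oth, is not settled here.
\end{abstract}
\begin{keyword}
angles between lines \sep
Fejes T\'oth conjecture \sep
Welch bound \sep
frame potential \sep
Tur\'an number

\MSC 52A40 \sep 52C35 \sep 42C15 \sep 05C35
\end{keyword}
\end{frontmatter}

\section{Introduction}

Throughout, $\mathbb{K}$ stands for $\mathbb{R}$ or $\mathbb{C}$, and the inner
product on $\mathbb{K}^d$ is linear in the first variable. Lines through the
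origin are represented by unit vectors. Given unit vectors
$u_1,\ldots,u_N\in\mathbb{K}^d$, we write
$$
t_{ij}:=|\langle u_i,u_j\rangle|,\qquad \theta_{ij}:=\arccos t_{ij},
$$
so that $\theta_{ij}\in[0,\frac{\pi}{2}]$ is the \textit{angle} between the
$i$-th and the $j$-th line. For $\alpha>0$ we put
\begin{equation*}
E_\alpha(u_1,\ldots,u_N):=\sum_{1\leq i<j\leq N}
\Big(\frac{2\theta_{ij}}{\pi}\Big)^{\alpha}.
\end{equation*}
We call the system $(u_1,\ldots,u_N)$ \textit{balanced} if there is an
orthonormal basis of $\mathbb{K}^d$ such that
\begin{itemize}
\item each $u_i$ is a unimodular multiple of a basis vector,
\item the multiplicities with which the $d$ basis vectors occur differ by at
most one.
\end{itemize}
For a balanced system, $E_\alpha$ counts the orthogonal pairs. Hence it does
not depend on $\alpha$ and equals the \textit{Tur\'an number}
\begin{equation}\label{turan}
T_d(N)=\binom N2-kN+\binom{k+1}{2}d,
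\end{equation}
where $k$ is any integer with $kd\leq N\leq(k+1)d$.

In 1959, L. Fejes T\'oth \cite{FT} conjectured that balanced systems maximize
the sum of angles $E_1$ in $\mathbb{R}^3$, and he verified this for $N\leq6$.
The question was later raised in every dimension (see \cite{BM}). The answer is
affirmative in the plane (see \cite{BM,FVZ}), and seven lines in
$\mathbb{R}^3$ were treated recently in \cite{Seven}. Upper bounds valid for
all $N$, which are not sharp, were found by F. Fodor, V. V\'igh and
T. Zarn\'ocz \cite{FVZ} and by D. Bilyk and R. Matzke \cite{BM}.

T. Lim and R. McCann placed the problem in a one-parameter family.
\begin{conj}[{\cite[Conjecture 2]{LM1}}]\label{LM}
Let $\alpha>1$ and $d,N\geq1$. A system of $N$ unit vectors in $\mathbb{R}^d$
maximizes $E_\alpha$ if and only if it is balanced.
\end{conj}
The statement gets stronger as $\alpha$ decreases, and its validity for all
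$\alpha>1$ is equivalent to the conjecture of Fejes T\'oth. Lim and McCann
first proved it in the limiting case $\alpha=\infty$ (see \cite{LM1}), and then
obtained the following by a perturbation argument.
\begin{thm}[\cite{LM2}]\label{large}
For all $d$ and $N$ there is a finite number $\alpha(d,N)$ such that
Conjecture~\ref{LM} holds for $\alpha>\alpha(d,N)$.
\end{thm}
An explicit exponent is available when $d$ divides $N$. It comes from the
Welch bound \cite{We},
\begin{equation}\label{welch}
\sum_{i,j=1}^N t_{ij}^2\geq\frac{N^2}{d},
\end{equation}
combined with the inequality $\frac{2\theta}{\pi}\leq\sin\theta$.
\begin{thm}[D. Bilyk et al., appendix to \cite{LM2}]\label{two}
If $d$ divides $N$, then Conjecture~\ref{LM} holds for $\alpha\geq2$.
\end{thm}
By \cite{LM2}, the number $2$ in Theorem~\ref{two} can be lowered by an
unspecified amount depending on $d$. There are two obstacles to going further
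along this route. First, a balanced system does not attain \eqref{welch} unless
$d$ divides $N$. Second, for $\alpha<2$ the comparison
$(\frac{2\theta}{\pi})^\alpha\leq\sin^2\theta$ fails for small angles.

Here we overcome both obstacles and prove that, for $\mathbb{K}=\mathbb{R}$ as
well as $\mathbb{K}=\mathbb{C}$,
$$
E_\alpha(u_1,\ldots,u_N)\leq T_d(N)
\qquad\text{for all } d,N\geq1 \text{ and all } \alpha\geq\tfrac32,
$$
with equality only for balanced systems. Thus Conjecture~\ref{LM} is true for
$\alpha\geq\frac32$, and the threshold in Theorem~\ref{large} can be chosen
independently of $d$ and $N$. Our argument does not reach the range
$1\leq\alpha<\frac32$, so it does not prove the original conjecture of
Fejes T\'oth.

The proof rests on a replacement for \eqref{welch}. In its simplest form, it
says that for every integer $k\geq1$,
\begin{equation}\label{introTW}
\sum_{i\neq j}\frac{(k+1)t_{ij}^2}{k+t_{ij}^2}\geq 2kN-k(k+1)d .
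\end{equation}
Here and below, $\sum_{i\neq j}$ runs over ordered pairs. Balanced systems
attain \eqref{introTW} whenever $kd\leq N\leq(k+1)d$, which removes the first
obstacle. We obtain it by using the rank of the Gram matrix one row at a time.
This idea goes back to K. Fan and A. Hoffman \cite{FH}. A. Glazyrin and J. Park
\cite{GP}, building on the work of B. Bukh and C. Cox \cite{BC}, used row-wise
estimates of this kind to show that repeated bases minimize certain $p$-frame
energies, and the case $k=1$ of \eqref{introTW} is close to their bounds.

To remove the second obstacle, we prove \eqref{introTW} with additional terms
involving differences of the vectors. These terms allow the loss on a nearly
parallel pair of lines to be paid for by the pairs that the two lines form with
all the others. The comparison of two functions of one angle, as in \cite{BM},
is thereby replaced with an inequality for triples of lines.

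\section{Tur\'an-type version of the Welch inequality}

Fix unit vectors $u_1,\ldots,u_N\in\mathbb{K}^d$, and let
$Sx:=\sum_{l=1}^N\langle x,u_l\rangle u_l$ be their \textit{frame operator}. It
defines the seminorm
$$
\|x\|_S^2:=\langle Sx,x\rangle=\sum_{l=1}^N|\langle x,u_l\rangle|^2 .
$$
The dimension enters our inequality only through the next lemma.

\begin{lemma}\label{rank}
For all $y_1,\ldots,y_N\in\mathbb{K}^d$,
\begin{equation}\label{eqrank}
\sum_{i=1}^N\big(2\,{\rm Re}\langle y_i,u_i\rangle-\|y_i\|_S^2\big)\leq d .
\end{equation}
\end{lemma}
\noindent
{\sc Proof.}
The matrix $A=(\langle y_i,u_j\rangle)_{i,j=1}^N$ has rank at most $d$, so it
has at most $d$ nonzero singular values $\lambda_a$. We have
${\rm Re}\,{\rm tr}A\leq\sum_a\lambda_a$ and
$\sum_i\|y_i\|_S^2=\sum_a\lambda_a^2$. Hence the left-hand side of
\eqref{eqrank} is at most $\sum_a(2\lambda_a-\lambda_a^2)\leq d$.\\
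~\\
The second lemma is where we use that $k$ is an integer. Put
$$
\kappa_k(t):=\frac{(k+1)t^2}{k+t^2},\qquad t\in[0,1],
$$
and note that $\kappa_k(t)$ is nonincreasing in $k$.

\begin{lemma}\label{integer}
Let $k\geq1$ be an integer, let $t_1,\ldots,t_n\in[0,1]$, and let
$U=1+\sum_{j}t_j^2$. If $V$ is the point of the interval $[k,k+1]$ nearest to
$U$, then
\begin{equation}\label{eqinteger}
k(k+1)\Big(\frac2V-\frac{U}{V^2}\Big)\geq 2k-\sum_{j=1}^n\kappa_k(t_j).
\end{equation}
\end{lemma}
\noindent
{\sc Proof.}
The function
$$
h(s):=\frac{(k+1)s}{k+s}-s=\frac{s(1-s)}{k+s}
$$
is concave and nonnegative on $[0,1]$, and it vanishes at both endpoints.
Extend it to $\mathbb{R}$ with period $1$. We claim that
$h(a+b)\leq h(a)+h(b)$. It suffices to take $a,b\in[0,1]$. If $a+b\leq1$, the
claim follows from concavity and $h(0)=0$. If $a+b>1$, we apply the same
argument to the function $s\mapsto h(1-s)$ and the numbers $1-a$, $1-b$.
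Consequently, $h(U)\leq\sum_jh(t_j^2)$.

Since $\sum_j\kappa_k(t_j)=U-1+\sum_jh(t_j^2)$, it is enough to show that
$$
R:=U+k(k+1)\Big(\frac2V-\frac{U}{V^2}\Big)-(2k+1)\geq-h(U).
$$
If $U<k$, then $V=k$ and $R=1-\frac Uk>0$. If $U>k+1$, then $V=k+1$ and
$R=\frac{U}{k+1}-1>0$. In the remaining case $V=U$, and
$$
R=-\frac{(U-k)(k+1-U)}{U}=-h(U-k)=-h(U),
$$
which proves \eqref{eqinteger}.\\
~\\
We now introduce the differences mentioned in the introduction. For $i\neq j$,
let $\varepsilon_{ij}:=\langle u_i,u_j\rangle/t_{ij}$ if $t_{ij}\neq0$, and
$\varepsilon_{ij}:=1$ otherwise. Then
$\langle u_i,\varepsilon_{ij}u_j\rangle=t_{ij}$, and the vectors
$$
v_{ij}:=u_i-\varepsilon_{ij}u_j
$$
satisfy
\begin{equation}\label{vij}
v_{ji}=-\overline{\varepsilon_{ij}}\,v_{ij},\qquad
\|v_{ij}\|^2=2-2t_{ij}=2\langle v_{ij},u_i\rangle .
\end{equation}

\begin{thm}\label{TW}
Let $u_1,\ldots,u_N\in\mathbb{K}^d$ be unit vectors and let $k\geq1$ be an
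integer. Let $a_{ij}=a_{ji}\geq0$ for $i\neq j$, and put
$z_i:=\sum_{j\neq i}a_{ij}v_{ij}$. Then
\begin{multline}\label{eqTW}
\sum_{i\neq j}\Big(\kappa_k(t_{ij})-k\,a_{ij}\|v_{ij}\|^2
+a_{ij}\|v_{ij}\|_S^2\Big)+\frac{k+1}{k}\sum_{i=1}^N\|z_i\|_S^2\\
\geq 2kN-k(k+1)d .
\end{multline}
\end{thm}
\noindent
{\sc Proof.}
Write $c:=k(k+1)$ and $U_i:=\|u_i\|_S^2=1+\sum_{j\neq i}t_{ij}^2$. Let $V_i$ be
the point of $[k,k+1]$ nearest to $U_i$, and set
$$
y_i:=\frac{1}{V_i}\,u_i+\frac{V_i}{c}\,z_i .
$$
By \eqref{vij}, we have
$2\,{\rm Re}\langle z_i,u_i\rangle=\sum_{j\neq i}a_{ij}\|v_{ij}\|^2$. Expanding
$\|y_i\|_S^2$, we get
\begin{align*}
c\big(2\,{\rm Re}\langle y_i,u_i\rangle-\|y_i\|_S^2\big)
&=c\Big(\frac{2}{V_i}-\frac{U_i}{V_i^2}\Big)
+V_i\sum_{j\neq i}a_{ij}\|v_{ij}\|^2\\
&\quad-2\,{\rm Re}\langle Sz_i,u_i\rangle-\frac{V_i^2}{c}\|z_i\|_S^2 .
\end{align*}
By Lemma~\ref{integer} and the bounds $k\leq V_i\leq k+1$, the right-hand side
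is at least
\begin{equation}\label{row}
2k-\sum_{j\neq i}\big(\kappa_k(t_{ij})-k\,a_{ij}\|v_{ij}\|^2\big)
-2\,{\rm Re}\langle Sz_i,u_i\rangle-\frac{k+1}{k}\|z_i\|_S^2 .
\end{equation}
Next, \eqref{vij} gives
$\langle Sv_{ji},u_j\rangle=-\langle Sv_{ij},\varepsilon_{ij}u_j\rangle$. Since
the coefficients $a_{ij}$ are symmetric,
$$
2\sum_{i=1}^N\langle Sz_i,u_i\rangle
=\sum_{i\neq j}a_{ij}\big(\langle Sv_{ij},u_i\rangle
+\langle Sv_{ji},u_j\rangle\big)
=\sum_{i\neq j}a_{ij}\|v_{ij}\|_S^2 .
$$
By Lemma~\ref{rank}, the sum of \eqref{row} over $i$ is at most $cd$, and this
is \eqref{eqTW}.\\
~\\
The choice $a_{ij}=0$ gives \eqref{introTW}.

\begin{cor}\label{corTW}
For all unit vectors $u_1,\ldots,u_N\in\mathbb{K}^d$ and every integer
$k\geq1$,
$$
\sum_{i\neq j}\kappa_k(t_{ij})\geq 2kN-k(k+1)d .
$$
\end{cor}

\section{Application to sums of powers of angles}

Maximizing $E_{3/2}$ amounts to minimizing $\sum_{i\neq j}f(t_{ij})$, where
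$$
f(t):=1-\Big(\frac2\pi\arccos t\Big)^{3/2},\qquad t\in[0,1].
$$
We first prove three lemmas on functions of one variable. They lead to an
inequality for triples of vectors, which we then combine with
Theorem~\ref{TW}. All decimal numbers below are exact.

\begin{lemma}\label{linear}
For $t\in[0,1]$, we have $0.905\,t\leq f(t)\leq t$.
\end{lemma}
\noindent
{\sc Proof.}
For the upper bound, write $t=\cos2x$ with $0\leq x\leq\frac\pi4$. Then
$1-t=2\sin^2x$ and $1-f(t)=(4x/\pi)^{3/2}$. These two expressions agree at
$x=0$ and $x=\frac\pi4$. Moreover, $x^{-3/2}\sin^2x$ increases on
$(0,\frac\pi4]$, because $2x\cot x\geq\frac\pi2>\frac32$ there. Hence
$1-t\leq1-f(t)$.

For the lower bound, write $t=\sin\frac{\pi x}{2}$ with $0\leq x\leq1$, so that
$f(t)=1-(1-x)^{3/2}$. In the binomial series
$$
(1-x)^{3/2}=1-\tfrac32x+\tfrac38x^2+\tfrac1{16}x^3+\sum_{n\geq4}c_nx^n
$$
all $c_n$ are positive, and setting $x=1$ shows that their sum is $\frac1{16}$.
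Thus
$$
f(t)\geq x\,(1.5-0.375x-0.0625x^2-0.0625x^3).
$$
The inequality $\sin y\leq y-\frac{y^3}{6}+\frac{y^5}{120}$ gives
$$
0.905\,t\leq x\,(1.422-0.584x^2+0.073x^4).
$$
It remains to check that
$$
P(x):=0.078-0.375x+0.5215x^2-0.0625x^3-0.073x^4
$$
is positive on $[0,1]$. On $[0,\frac12]$ we have
$P(x)\geq0.078-0.375x+0.472x^2$, and this quadratic has negative discriminant.
On $[\frac12,1]$ the derivative $P'$ is concave and positive at both endpoints,
so $P$ increases there.\\
~\\
The coefficients in Theorem~\ref{TW} will be built from the function
$$
B(r):=\max\big\{0.53\,r^{-1/2}-0.6,\;0\big\}\quad(r>0),\qquad B(0):=0 .
$$
We also put
$$
C(r):=B(r)+\tfrac32B(r)^2,\qquad W(r):=r^2C(r),\qquad
r_0:=\big(\tfrac{53}{60}\big)^2 .
$$
The function $C$ is nonincreasing on $(0,\infty)$. The function $W$ is
continuous and vanishes for $r\geq r_0$, while
\begin{equation}\label{W}
W(r)=0.42135\,r-0.424\,r^{3/2}-0.06\,r^2\qquad\text{for }0\leq r\leq r_0 .
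\end{equation}

\begin{lemma}\label{lemW}
The function $W$ has the following properties.
\begin{enumerate}[i)]
\item If $0\leq r\leq\sqrt2$, then $W(r)\leq\frac1{18}-\frac{r^2}{72}$.
\item If $0\leq s\leq\frac19$, $t,\rho\geq0$ and $|\rho-t|\leq s$, then
$W(\rho)\leq W(s)+W(t)$.
\end{enumerate}
\end{lemma}
\noindent
{\sc Proof.}
In i) we may assume that $r\leq r_0$. Put $w=\sqrt r$. Since
$w^2(w-0.6)^2\geq0$, we have $w^4\geq1.2w^3-0.36w^2$. Therefore
\begin{align*}
W(r)+\frac{r^2}{72}&\leq0.42135w^2-0.424w^3-0.046w^4\\
&\leq0.44w^2-0.479w^3\leq\frac{4\cdot0.44^3}{27\cdot0.479^2}<\frac1{18}.
\end{align*}

For ii), note that $W'(r)=0.42135-0.636\sqrt r-0.12r$ on $(0,r_0)$. This is
greater than $-\frac14$ on the whole interval and positive on $(0,\frac19]$.
Furthermore, $W(r)/r$ is nonincreasing on $(0,\infty)$ and exceeds $\frac14$ at
$r=\frac19$. In particular, $W$ is subadditive and $W(s)\geq\frac s4$. If
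$\rho\geq t$, then
$$
W(\rho)\leq W(t)+W(\rho-t)\leq W(t)+W(s).
$$
If $\rho<t$, then $W(\rho)\leq W(t)+\frac14(t-\rho)\leq W(t)+W(s)$.\\
~\\
The surplus that a pair of lines has available is measured by
\begin{equation}\label{sigma}
\sigma(t):=f(t)-\kappa_2(t)+f(t)\,r^2B(r),\qquad
\text{where } r=\sqrt{2-2t}.
\end{equation}
Clearly, $\sigma(0)=\sigma(1)=0$.

\begin{lemma}\label{lemsigma}
The function $\sigma$ is positive on $(0,1)$, and
\begin{align}
\sigma(t)&\geq\tfrac1{18}(1-t^2)&&\text{for }\tfrac19\leq t\leq1,
\label{sigmaA}\\
\sigma(t)&\geq2W(t)&&\text{for }0\leq t\leq1.\label{sigmaB}
\end{align}
\end{lemma}
\noindent
{\sc Proof.}
By Lemma~\ref{linear}, $\sigma(t)\geq0.905t-1.5t^2$. This concave function
exceeds $\frac1{18}$ at $t=\frac19$ and at $t=\frac12$, which proves
\eqref{sigmaA} on $[\frac19,\frac12]$.

Now let $\frac12\leq t<1$. Put $r=\sqrt{2-2t}\in(0,1]$ and $w=\sqrt r$. Since
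$(2t-1)(1-t)\geq0$,
$$
1-\kappa_2(t)=\frac{1+t}{2+t^2}\,r^2\geq\frac23w^4 .
$$
As $\arccos t=2\arcsin\frac r2$, we can write
$$
1-f(t)=\mu w^3,\qquad
\mu:=\Big(\frac2\pi\cdot\frac{\arcsin(r/2)}{r/2}\Big)^{3/2}.
$$
The expression in parentheses is a power series in $r^2$ with positive
coefficients, so $\mu$ is a convex function of $r^2=w^4$. Its values at $r=0$
and $r=1$ are $(2/\pi)^{3/2}<0.508$ and $(2/3)^{3/2}<0.5444$. Hence
\begin{equation}\label{mu}
\mu\leq0.508+0.0364w^4 .
\end{equation}
With $b:=\max\{0.53-0.6w,0\}$ we have $r^2B(r)=w^3b$, and so
\begin{equation}\label{bracket}
\sigma(t)-\frac{r^2}{18}\geq
w^3\Big(\frac{11}{18}w+b-\mu-\mu w^3b\Big).
\end{equation}
We claim that the right-hand side is nonnegative. If
$\frac{53}{60}\leq w\leq1$, then $b=0$. The claim then follows from \eqref{mu},
because the concave function $\frac{11}{18}w-0.508-0.0364w^4$ is positive at
both ends of this interval. If $w\leq\frac{53}{60}$, then \eqref{mu} gives
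$\mu\leq0.531$, and therefore
$$
\mu+\mu w^3b\leq0.508+0.0364w^4+0.531w^3(0.53-0.6w)
\leq0.508+0.282\,w^3(1-w).
$$
We split $0.282=0.208+0.074$ and use $w^3(1-w)\leq\frac{27}{256}$ and
$w^2(1-w)\leq\frac4{27}$. This yields
$$
\mu+\mu w^3b\leq0.53+\frac{w}{90}=\frac{11}{18}w+b,
$$
as claimed. Since $r^2\geq1-t^2$, inequality \eqref{sigmaA} follows from
\eqref{bracket}.

It remains to prove \eqref{sigmaB} and the positivity of $\sigma$. For
$t\geq r_0$ both follow from \eqref{sigmaA}. Let $0<t\leq r_0$. By the
inequality between the arithmetic and geometric means,
$$
2+t^2=\tfrac23+\tfrac23+\tfrac23+t^2
\geq4\big(\tfrac{8}{27}\big)^{1/4}\sqrt t\geq2.95\sqrt t,
$$
so $\kappa_2(t)\leq1.018\,t^{3/2}$. Lemma~\ref{linear} and \eqref{W} now give
$$
\sigma(t)-2W(t)\geq t\,\big(0.0623-0.17\sqrt t+0.12\,t\big)>0,
$$
because $0.17^2<4\cdot0.0623\cdot0.12$.\\
~\\
We can now prove the inequality for triples.

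\begin{lemma}\label{triple}
Let $x,y,u\in\mathbb{K}^d$ be unit vectors such that $\langle x,y\rangle$ is
real and nonnegative. Then
\begin{equation}\label{eqtriple}
C(\|x-y\|)\,|\langle x-y,u\rangle|^2\leq
\frac{\sigma(|\langle x,u\rangle|)+\sigma(|\langle y,u\rangle|)}{2}.
\end{equation}
\end{lemma}
\noindent
{\sc Proof.}
Put $t=\langle x,y\rangle$, $r=\|x-y\|$, $\rho=|\langle x-y,u\rangle|$,
$t_1=|\langle x,u\rangle|$ and $t_2=|\langle y,u\rangle|$. By symmetry we may
assume that $t_1\leq t_2$. Since $\sigma\geq0$, we may also assume that
$\rho>0$. Thus $0<\rho\leq r\leq\sqrt2$.

Suppose first that $t_1\leq\frac19$. We have $|\rho-t_2|\leq t_1$. The
monotonicity of $C$, Lemma~\ref{lemW}~ii) and \eqref{sigmaB} give
$$
C(r)\rho^2\leq W(\rho)\leq W(t_1)+W(t_2)
\leq\frac{\sigma(t_1)+\sigma(t_2)}{2}.
$$

Suppose next that $t_1>\frac19$, and let $q:=\rho^2/r^2\in(0,1]$. The vectors
$x+y$ and $x-y$ are orthogonal, with squared norms $2+2t$ and $2-2t$. By
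Bessel's inequality, $|\langle x+y,u\rangle|^2\leq(2+2t)(1-q)$. Hence
$$
t_1^2+t_2^2=\frac{|\langle x+y,u\rangle|^2+\rho^2}{2}
\leq(1+t)(1-q)+(1-t)=2-(1+t)q .
$$
Lemma~\ref{lemW}~i) says that $W(r)\leq\frac{1+t}{36}$. Together with
\eqref{sigmaA}, this yields
$$
C(r)\rho^2=W(r)\,q\leq\frac{(1-t_1^2)+(1-t_2^2)}{36}
\leq\frac{\sigma(t_1)+\sigma(t_2)}{2},
$$
which proves \eqref{eqtriple}.

\begin{thm}\label{main}
Let $\mathbb{K}=\mathbb{R}$ or $\mathbb{K}=\mathbb{C}$, let $d,N\geq1$, and let
$\alpha\geq\frac32$. Then all unit vectors $u_1,\ldots,u_N\in\mathbb{K}^d$
satisfy
$$
\sum_{1\leq i<j\leq N}\Big(\frac{2\theta_{ij}}{\pi}\Big)^{\alpha}\leq T_d(N).
$$
Equality holds if and only if the system $(u_1,\ldots,u_N)$ is balanced.
\end{thm}
\noindent
{\sc Proof.}
We have $E_\alpha\leq E_{3/2}$, and both are equal to $T_d(N)$ on balanced
systems. It is therefore enough to treat $\alpha=\frac32$. Put
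$$
F(u_1,\ldots,u_N):=\sum_{i\neq j}f(t_{ij})=N(N-1)-2E_{3/2}(u_1,\ldots,u_N).
$$
By \eqref{turan}, the value of $F$ on a balanced system is
$$
L(N):=2kN-k(k+1)d,\qquad\text{where } kd\leq N\leq(k+1)d .
$$
By compactness, $F$ attains its minimum, so we have to show that every
minimizer is balanced. We fix $d$ and use induction on $N$. For $N\leq d$ the
minimum is $0$, and it is attained only by orthonormal systems.

Let $N>d$, and choose $k\geq1$ with $kd<N\leq(k+1)d$. Let $(u_1,\ldots,u_N)$ be
a minimizer. Its value $F$ satisfies
\begin{equation}\label{FL}
F\leq L(N).
\end{equation}
Write $n_i:=\sum_{j\neq i}f(t_{ij})$. The main step is to prove that
\begin{equation}\label{degree}
n_i\geq k\quad\text{for some } i.
\end{equation}
Assume, to the contrary, that $n_i<k$ for all $i$. Then
\begin{equation}\label{proper}
0<t_{ij}<1\quad\text{for some } i\neq j .
\end{equation}
Indeed, otherwise any two of the lines would be equal or orthogonal. There
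would be at most $d$ distinct lines, so one of them would occur at least $k+1$
times, giving $n_i\geq k$. We reach a contradiction separately for $k\geq2$ and
for $k=1$.

\medskip
\noindent\textit{The case $k\geq2$.}
Let $r_{ij}:=\|v_{ij}\|=\sqrt{2-2t_{ij}}$. We apply Theorem~\ref{TW} with
$$
a_{ij}:=\frac1k\,f(t_{ij})B(r_{ij}).
$$
The triangle inequality for $\|\cdot\|_S$, the Cauchy--Schwarz inequality and
the assumption $n_i<k$ give
$$
\|z_i\|_S^2\leq\frac{n_i}{k^2}\sum_{j\neq i}f(t_{ij})B(r_{ij})^2\|v_{ij}\|_S^2
\leq\frac1k\sum_{j\neq i}f(t_{ij})B(r_{ij})^2\|v_{ij}\|_S^2 .
$$
Since $\frac{k+1}{k}\leq\frac32$, it follows that
$$
Q:=\sum_{i\neq j}a_{ij}\|v_{ij}\|_S^2+\frac{k+1}{k}\sum_{i=1}^N\|z_i\|_S^2
\leq\frac1k\sum_{i\neq j}f(t_{ij})\sum_{l=1}^N
C(r_{ij})|\langle v_{ij},u_l\rangle|^2 .
$$
We estimate each term of the inner sum by Lemma~\ref{triple}, with $x=u_i$,
$y=\varepsilon_{ij}u_j$ and $u=u_l$. Using the symmetry in $i,j$ and
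$\sigma(t_{ii})=\sigma(1)=0$, we obtain
\begin{align*}
Q&\leq\frac1k\sum_{i\neq j}f(t_{ij})\sum_{l=1}^N
\frac{\sigma(t_{il})+\sigma(t_{jl})}{2}\\
&=\sum_{i=1}^N\frac{n_i}{k}\sum_{l\neq i}\sigma(t_{il})
<\sum_{i\neq j}\sigma(t_{ij}).
\end{align*}
The last inequality is strict by \eqref{proper} and Lemma~\ref{lemsigma}. Now
Theorem~\ref{TW}, the inequality $\kappa_k\leq\kappa_2$ and the definition
\eqref{sigma} of $\sigma$ give
\begin{align*}
L(N)&\leq\sum_{i\neq j}
\big(\kappa_2(t_{ij})-f(t_{ij})\,r_{ij}^2B(r_{ij})\big)+Q\\
&=\sum_{i\neq j}\big(f(t_{ij})-\sigma(t_{ij})\big)+Q<F,
\end{align*}
contrary to \eqref{FL}.

\medskip
\noindent\textit{The case $k=1$.}
Since $n_i<1$ for all $i$, the lines are distinct. We claim that all angles
between them exceed $\frac{2\pi}{7}$. Suppose that, say,
$0<\theta:=\theta_{12}\leq\frac{2\pi}{7}$. After multiplying $u_2$ by a
unimodular scalar, we may assume that $\langle u_1,u_2\rangle=\cos\theta$. Put
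$s_i:=\sum_{l\geq3}t_{il}$ for $i=1,2$. The unit vector
$$
\xi:=\frac{u_1-u_2\cos\theta}{\sin\theta}
$$
is orthogonal to $u_2$, and replacing $u_1$ with $\xi$ cannot decrease $F$.
Hence, by the upper bound in Lemma~\ref{linear},
$$
n_1\leq\sum_{l\geq3}f(|\langle\xi,u_l\rangle|)
\leq\frac{s_1+s_2\cos\theta}{\sin\theta}.
$$
The same holds with the indices $1$ and $2$ interchanged. Adding the two
inequalities, we get $s_1+s_2\geq(n_1+n_2)\tan\frac\theta2$. The lower bound in
Lemma~\ref{linear} then gives
$$
n_1+n_2\geq2f(\cos\theta)+0.905(s_1+s_2)
\geq2f(\cos\theta)+0.905(n_1+n_2)\tan\frac\theta2 .
$$
As $n_1+n_2<2$, we conclude that $f(\cos\theta)<1-0.905\tan\frac\theta2$, that
is,
\begin{equation}\label{tan}
\Big(\frac{2\theta}{\pi}\Big)^{3/2}\cot\frac\theta2>0.905 .
\end{equation}
The logarithmic derivative of the left-hand side is
$\frac{3}{2\theta}-\frac1{\sin\theta}$, which is positive on $(0,\frac\pi3]$.
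Thus the left-hand side is at most
$$
\Big(\frac47\Big)^{3/2}\cot\frac\pi7<\frac{0.432}{0.481}<0.9 .
$$
This contradicts \eqref{tan} and proves the claim.

Therefore $t_{ij}<\cos\frac{2\pi}{7}<\frac58$ for all $i\neq j$. For
$0<t\leq\frac58$ we have
$$
\kappa_1(t)=\frac{2t}{1+t^2}\cdot t\leq\frac{80}{89}\,t<0.905\,t\leq f(t).
$$
By \eqref{proper} and Corollary~\ref{corTW},
$F>\sum_{i\neq j}\kappa_1(t_{ij})\geq L(N)$, again contrary to \eqref{FL}. This
completes the proof of \eqref{degree}.

\medskip
We finish by deleting a line of large degree, as in a standard proof of
Tur\'an's theorem. Say $n_N\geq k$. Since $kd\leq N-1$, we have
$L(N)=L(N-1)+2k$. By \eqref{FL} and the induction hypothesis,
$$
L(N)\geq F(u_1,\ldots,u_{N-1})+2n_N\geq L(N-1)+2k=L(N).
$$
Hence $n_N=k$, and the system $(u_1,\ldots,u_{N-1})$ is balanced with respect
to some orthonormal basis $e_1,\ldots,e_d$. Each basis vector occurs in it $k$
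or $k+1$ times. Writing $|\langle u_N,e_a\rangle|=\sin\varphi_a$ with
$\varphi_a\in[0,\frac\pi2]$, we deduce that
\begin{equation}\label{last}
\sum_{a=1}^df(\sin\varphi_a)\leq\frac{n_N}{k}=1 .
\end{equation}
The identity
$\sin^2(\varphi+\psi)-\sin^2\varphi-\sin^2\psi
=2\sin\varphi\sin\psi\cos(\varphi+\psi)$
shows that $\sin^2$ is superadditive on $[0,\frac\pi2]$. As
$\sum_a\sin^2\varphi_a=1$, this forces $\sum_a\varphi_a\geq\frac\pi2$.
Moreover,
$$
f(\sin\varphi)=1-\Big(1-\frac{2\varphi}{\pi}\Big)^{3/2}\geq\frac{2\varphi}{\pi},
$$
with equality only for $\varphi\in\{0,\frac\pi2\}$. So \eqref{last} implies
that $u_N$ is a unimodular multiple of some $e_a$. Since $n_N=k$, this basis
vector occurs exactly $k$ times among $u_1,\ldots,u_{N-1}$. Thus
$(u_1,\ldots,u_N)$ is balanced, and the induction is complete.

\end{document}
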